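\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\BB{{\cal B}}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\KK{{\cal K}}
\def\LL{{\cal L}}
\def\Rs{{\cal R}}

\title{The Average Complexity of the $k$-Level is Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Consider a simple arrangement of $n$ great-circles in which one cell is
marked as the south pole. Its \emph{$k$-level} is the set of vertices that
exactly $k$ circles separate from this cell. Chiu, Felsner, Scheucher,
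Schnider, Steiner, and Valtr showed that for a uniformly random south pole
the $k$-level has expected size $O((k+1)^2)$, and they asked whether the
middle level can have superlinear expected size.

We prove that the expected size is $\Theta(k+1)$ for every simple
arrangement and every $k$ up to the middle level. As a consequence, a
uniformly random simple order type of $n$ points has $\Theta(k)$ $k$-sets
in expectation for $1\le k\le n/2$.

On $\SS^3$ we show that the expected size lies between $\Omega((k+1)^2)$
and $O((k+1)^2\log^5(k+2))$, again for every simple arrangement.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given a simple arrangement $\LL$ of $n$ non-vertical lines in the plane,
the vertices that lie above exactly $k$ lines form the \emph{$k$-level}
of~$\LL$. Bounding its size is the dual form of the $k$-set problem, where
a \emph{$k$-set} of a point set is a subset of $k$ points that a line cuts
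off from the others.

The first bounds are due to Lov\'asz~\cite{Lov71} and Erd\H{o}s et
al.~\cite{ELSS73}. Dey~\cite{Dey98} proved that the $k$-level has
$O(n(k+1)^{1/3})$ vertices, and a recent preprint of OpenAI~\cite{OAI26}
lowers the exponent to $1/3-\varepsilon$ for an unspecified
$\varepsilon>0$. On the other side, T\'oth~\cite{Tot01} and
Nivasch~\cite{Niv08} constructed levels of size
$n\cdot e^{\Omega(\sqrt{\log k})}$. In particular, the middle level is
superlinear in the worst case.

\subsection{Arrangements of Great Circles and Great Spheres}

An arrangement $\CC$ of $n\ge d+1$ great-$(d-1)$-spheres on $\SS^d$, or
\emph{spheres} for short, is given by unit normal vectors
$p_1,\ldots,p_n\in\RR^{d+1}$. It is \emph{simple} if every set of at most
$d+1$ of these vectors is linearly independent. It then has $2\binom nd$
vertices and $2\sum_{i\le d}\binom{n-1}{i}=\Theta(n^d)$ cells. We write $V$
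for its vertex set. The $i$-th sphere \emph{separates} $x,y\in\SS^d$ if
$\langle p_i,x\rangle\langle p_i,y\rangle<0$, and the \emph{distance}
$\dist(x,y)$ is the number of spheres that separate $x$ and~$y$. Distances
to a cell or an edge are measured to a point in its relative interior.

For a cell $F$, the \emph{south pole}, let $f_k(F)$ be the number of
vertices at distance exactly $k$ from~$F$. Our subject is the
\emph{average complexity of the $k$-level},
\[
  A_k(\CC)=\frac{1}{\#\text{cells}}\sum_{F\text{ cell}}f_k(F).
\]
The antipodal map shows that $f_k(F)=f_{n-d-k}(F)$, so it suffices to
consider $k\le(n-d)/2$.

For $d=2$, Barba, Pilz, and Schnider~\cite[Question~4.2]{BPS19} asked for
the total size of the middle levels over all south poles. Dey's theorem
bounds it by $O(n^{10/3})$. Chiu et al.~\cite{CFS20} proved
$A_k(\CC)\le 4e(k+2)^2$ for $k<n/3$, and the journal version of their paper
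shows $A_0(\CC)+\dots+A_k(\CC)=O((k+1)^2)$. The latter gives a linear bound
for most values of $k$, but not for any prescribed one. For a given $k$,
the results quoted so far yield
\[
  A_k(\CC)=O\big(\min\{(k+1)^2,\;n(k+1)^{1/3-\varepsilon}\}\big).
\]
Chiu et al.\ also showed that for uniformly random spheres on $\SS^d$ and a
fixed south pole the $k$-level has expected size $\Theta((k+1)^{d-1})$. For
a single level on $\SS^3$, Sharir, Smorodinsky, and Tardos~\cite{SST01}
proved the worst-case bound $O(n(k+1)^{3/2})$.

\subsection{Crossings of Weighted Arcs}
\label{ssec:crossings}

We use two classical tools. The \emph{crossing lemma}~\cite{ACNS82,Lei83}
states that a simple graph with $\nu$ vertices and $\mu\ge4\nu$ edges,
drawn with shortest geodesic arcs on the sphere, has at least
$\mu^3/(64\nu^2)$ crossing pairs of edges. A \emph{$j$-facet} of a point
set in general position in $\RR^d$ is an oriented simplex spanned by $d$ of
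the points with exactly $j$ points on its positive side. By
\emph{Lov\'asz' lemma}, in the form given by Welzl~\cite{Wel01}, a line
passes transversally through the relative interior of at most
$2\binom{j+d-1}{d-1}$ $j$-facets.

We will superimpose levels that belong to different south poles, sometimes
with negative coefficients. For this we need a crossing estimate for
weighted graphs. Let $Q=\{\pm q_1,\ldots,\pm q_r\}\subset\SS^2$, where any
three of the $q_i$ are linearly independent. An \emph{arc} is the shortest
geodesic between two points $a,b\in Q$ with $b\ne\pm a$. Two distinct arcs
that meet either share an endpoint or cross in one point. A great-circle
\emph{pierces} an arc if it passes transversally through its interior.
Suppose that every arc $e$ has a weight $w(e)\in\RR$.

A great-circle through $a\in Q$ that avoids $Q\setminus\{\pm a\}$ divides
the arcs at $a$ into two classes. The \emph{imbalance} $\beta(a)$ is the
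maximum, over these great-circles, of the absolute difference between the
total weights of the two classes. We put
\[
  B=\sum_{a\in Q}\beta(a)
  \qquad\text{and}\qquad
  W=\max_{\gamma\text{ great-circle}}\ \sum_{\gamma\text{ pierces }e}|w(e)|.
\]

\begin{lemma}\label{lem:sweep}
\leavevmode
\begin{enumerate}[(a)]
\item If all weights are non-negative, then the sum of $w(e)w(e')$ over the
  unordered pairs of crossing arcs is at most $W^2+2WB$.
\item Let $E$ be a great-circle avoiding $Q$ and let $R$ be the total
  weight of the arcs it pierces. Let $Y$ be the sum of $|w(e)w(e')|$ over
  all ordered pairs of arcs that meet, including the pairs with $e=e'$.
  Then $R^2\le 4Y+8WB$.
\end{enumerate}
\end{lemma}

The lemma is proved in Section~\ref{sec:sweep}. It is a weighted relative
of the crossing identity of Andrzejak et al.~\cite{AAH98}, and its two
parts take the place of the convex chain arguments in \cite{Dey98} and
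\cite{SST01}, respectively.

\subsection{Zones and Pairs of Vertices}

The \emph{zone theorem}~\cite{ESS93} states that in an arrangement of $r$
hyperplanes in $\RR^d$, the numbers of faces of the cells with a facet on a
given hyperplane sum to $O(r^{d-1})$. In Section~\ref{sec:local} we combine
it with random sampling to obtain the following reduction. For a single
level, a reduction of this kind is due to Agarwal et al.~\cite{AACS98}.

\begin{lemma}\label{lem:local}
Let $d\in\{2,3\}$ and let $g\colon[1,\infty)\to[1,\infty)$ be
non-decreasing with $g(2x)=O(g(x))$. Suppose that for all $m$ and $j$,
every simple arrangement of $m$ spheres on $\SS^d$ has at most $g(m)$
ordered pairs of vertices at distance exactly~$j$. Then
$A_k(\CC)=O\big(g(k+1)/(k+1)^d\big)$ for every simple arrangement $\CC$
on~$\SS^d$ and every $k\ge0$.
\end{lemma}

\section{Our Results}

Our main result determines the average complexity of every level of every
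simple great-circle arrangement up to a constant factor. The proof is given
in Section~\ref{sec:two}.

\begin{theorem}\label{thm:two}
There is an absolute constant $c$ such that every simple arrangement $\CC$
of $n$ great-circles satisfies
\[
  k+1\;\le\;A_k(\CC)\;\le\;c\cdot(k+1)
  \qquad\text{for all }0\le k\le (n-2)/2.
\]
\end{theorem}

Thus the middle levels of all south poles have total size $\Theta(n^3)$,
which answers the question of Barba, Pilz, and Schnider. Chiu et al.\ asked
for arrangements whose middle level has superlinear expected size
(Question~1 in the arXiv version of~\cite{CFS20}); there are none. The new
part of the theorem is the upper bound. Its proof exploits the symmetry of
the distance: a set of vertices can serve both as a set of south poles and
as the set in which their levels are counted.

In Section~\ref{sec:three} we treat the next dimension, where we determine
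the answer up to a polylogarithmic factor in~$k$.

\begin{theorem}\label{thm:three}
There is an absolute constant $c$ such that every simple arrangement $\CC$
of $n$ great-$2$-spheres on $\SS^3$ satisfies
\[
  \tfrac13(k+1)(k+2)\;\le\;A_k(\CC)\;\le\;c\cdot(k+1)^2\log^5(k+2)
  \qquad\text{for all }0\le k\le (n-3)/2.
\]
\end{theorem}

Finally we consider order types. Two planar point sets have the same
\emph{order type} if some bijection between them preserves the orientations
of all triples. For \emph{labeled} order types the bijection is prescribed
by the labels, and an order type is \emph{simple} if no three points are
collinear. Goaoc and Welzl~\cite{GW23} showed that a uniformly random
simple order type has $4+o(1)$ extreme points in expectation, and Chiu et
al.\ asked for bounds on the number of $k$-sets in this model. In
Section~\ref{sec:ordertypes} we deduce the following.

\begin{corollary}\label{cor:ordertypes}
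Let $n\ge3$ and $1\le k\le n/2$. A uniformly random simple order type of
$n$ points in the plane has $\Theta(k)$ $k$-sets in expectation. This holds
for labeled and for unlabeled order types, with absolute constants.
\end{corollary}

\section{Proof of Lemma~\ref{lem:sweep}}
\label{sec:sweep}

For part (a), let $E$ be any great-circle avoiding~$Q$. After a small
perturbation, which does not change $R$, the circle $E$ contains no
intersection point of two distinct great-circles spanned by~$Q$. Project
one open hemisphere of $E$ centrally to the plane. The arcs inside it
become segments and the arcs pierced by $E$ become rays; we call both
\emph{pieces}. Distinct great-circles spanned by $Q$ become non-parallel
lines. Choose coordinates so that none of these lines is vertical, and so
that the points of $Q$ and the crossing points all have different
abscissae.

We sweep a vertical line from left to right. Two pieces \emph{converge} at
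abscissa $x$ if both meet the sweep line and their supporting lines
intersect to the right of it. Let $\Phi(x)$ be the sum of $w(e)w(e')$ over
the unordered pairs that converge at~$x$. Far to the right we have
$\Phi=0$. Far to the left the sweep line meets just the rays that are
unbounded to the left, and any two of them converge. If $R_\ell$ is their
total weight, the initial value of $\Phi$ is therefore
$\frac12\big(R_\ell^2-\sum_{e\text{ left ray}}w(e)^2\big)$.

The value of $\Phi$ changes in three ways.
\begin{enumerate}[(i)]
\item At a crossing of $e$ and $e'$, the term $w(e)w(e')$ disappears.
\item At a point $a\in Q$, the terms of all pairs with common right
  endpoint $a$ disappear. Pairs with common left endpoint $a$ never
  converge.
\item At a point $a\in Q$, the terms change that pair a piece at $a$ with a
  piece $e'$ passing above or below~$a$.
\end{enumerate}
Consider (iii) and suppose that $e'$ passes above $a$; the other case is
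symmetric. A piece at $a$ converges with $e'$ exactly if its slope exceeds
that of~$e'$. Hence the terms involving $e'$ change by $w(e')$ times the
difference between the weights in two opposite quadrants at~$a$. These
quadrants are bounded by the vertical line and the parallel to $e'$. Let
$\xi$ and $\eta$ be affine functions defining these two lines, with signs
chosen so that both are positive on the first quadrant. Off the two lines
we have
\[
  {\bf 1}[\xi>0,\eta>0]-{\bf 1}[\xi<0,\eta<0]=\tfrac12(\sgn\xi+\sgn\eta).
\]
Neither line comes from a great-circle spanned by $Q$, so the difference is
at most $\beta(a)$ in absolute value. Summing over $e'$ gives at most
$W\beta(a)$, and so all changes of type (iii) amount to at most $WB$.

Let $X_1$ and $X_2$ be the sums of the terms that disappear in (i)
and~(ii), respectively. We have shown
\begin{equation}\label{eq:sweep}
  \Big|\,R_\ell^2-\sum_{e\text{ left ray}}w(e)^2-2X_1-2X_2\,\Big|\le 2WB.
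\end{equation}
For non-negative weights this gives $X_1\le R_\ell^2/2+WB\le W^2/2+WB$.
Adding the bounds for the two hemispheres proves~(a). For arbitrary
weights, \eqref{eq:sweep} gives $R_\ell^2\le Y+2WB$. By symmetry the same
bound holds for the total weight $R_r$ of the rays that are unbounded to
the right. Since $R=R_\ell+R_r$, part (b) follows.\qed

\section{Proof of Lemma~\ref{lem:local}}
\label{sec:local}

We follow the sampling method of Clarkson and Shor~\cite{CS89}, together
with the exponential decay argument of Chazelle and Friedman~\cite{CF90}.
Let $\Pi_j$ be the set of ordered pairs of vertices of $\CC$ at
distance~$j$. We will show that for $0\le j\le n$,
\begin{equation}\label{eq:local}
  |\Pi_j|=O\big((n/(j+1))^d\cdot g(j+1)\big).
\end{equation}
This implies the lemma. Indeed, choose a vertex $u_F$ of each cell~$F$. No
vertex is chosen more than $2^d$ times, and $\dist(F,v)=k$ implies
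$k-d\le\dist(u_F,v)\le k$. Hence
$\sum_Ff_k(F)\le2^d\sum_{j=k-d}^k|\Pi_j|$, and it remains to divide by the
number of cells.

If $j>n/(2d+2)$, then \eqref{eq:local} follows from $g(n)=O(g(j+1))$. So
assume $j\le n/(2d+2)$. A random set of $d+1$ spheres contains a sphere
separating a given pair from $\Pi_j$ with probability at most $1/2$. We can
therefore fix a set $\BB$ of $d+1$ spheres such that at least half of the
pairs in $\Pi_j$ are separated by no sphere of~$\BB$. Call these pairs
\emph{good}.

We call the $2^{d+1}$ closed cells of $\BB$ \emph{orthants}. By central
projection we regard each orthant as a simplex in $\RR^d$, and we equip it
with an affine height function that is injective on the vertices of $\CC$
in it. For $\BB\subseteq\Rs\subseteq\CC$, every closed cell $Z$ of $\Rs$ is
a simple polytope in one orthant. A \emph{flag} of $Z$ is a chain of faces
$Z_0\subset\dots\subset Z_d=Z$ with $\dim Z_i=i$. Every point of $Z$ lies
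in the convex hull of the lowest vertices of the faces of some flag. To see
this, follow the ray from the lowest vertex of $Z$ through the point until
it leaves $Z$ through a facet, and continue inductively in that facet.

Take two flags of the same cell of $\Rs$ and list the $2d+2$ lowest
vertices of their faces. This list, together with the orthant, is a
\emph{frame} of~$\Rs$.

\medskip
\noindent{\bf Claim.} $\Rs$ has $O(|\Rs|^d)$ frames.

\begin{proof}
Let $|Z|$ be the number of vertices of~$Z$. The cell has $d!\,|Z|$ flags,
and since $d\le3$, it has $\Omega(|Z|)$ facets. As in~\cite{AMS94}, we can
thus bound $\sum_Z|Z|^2$ by a constant times the sum of $|Z|$ over all
pairs of a sphere $C\in\Rs$ and a cell $Z$ with a facet on~$C$. By the zone
theorem, applied in each orthant, this sum is $O(|\Rs|^d)$.
\end{proof}

Let $\tau$ be a frame of some arrangement between $\BB$ and~$\CC$. Let
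$\DD_\tau$ be the set of spheres of $\CC\setminus\BB$ that contain a vertex
of $\tau$, and let $\KK_\tau$ be the set of spheres of $\CC$ that separate
two vertices of~$\tau$. Note that $|\BB\cup\DD_\tau|\le28$.

\medskip
\noindent{\bf Claim.} For $\BB\subseteq\Rs\subseteq\CC$, $\tau$ is a frame
of $\Rs$ if and only if $\DD_\tau\subseteq\Rs$ and
$\KK_\tau\cap\Rs=\emptyset$.

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $Z$ be
a cell of some arrangement that gives rise to~$\tau$. For each sphere in
$\BB\cup\DD_\tau$ take the closed side containing~$Z$. Every other sphere
of $\Rs$ has all vertices of $\tau$ strictly on one side, and we take the
closure of that side. The intersection $Z'$ of these sides agrees with $Z$
near every vertex of $\tau$, so it is a closed cell of~$\Rs$. Each face in
the two flags is cut out of $Z$ by spheres through its lowest vertex. The
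same spheres cut out a face of $Z'$ of the same dimension, in which this
vertex is locally lowest and hence lowest. So $Z'$ gives rise to~$\tau$.
\end{proof}

Now let $\Rs$ consist of $\BB$ and a sample containing each other sphere
independently with probability $q=1/(j+2)$. By the second claim, $\tau$ is
a frame of $\Rs$ with probability
$\pi_q(\tau)=q^{|\DD_\tau|}(1-q)^{|\KK_\tau|}$. Since $1-q\le(1-q/2)^2$,
\begin{equation}\label{eq:decay}
  \pi_q(\tau)\le 2^{28}\,e^{-q|\KK_\tau|/2}\,\pi_{q/2}(\tau).
\end{equation}

With probability $(1-q)^j\ge1/e$, no sphere of $\Rs$ separates a given good
pair. Its two vertices then lie in a common closed cell of $\Rs$, and hence
in the convex hull of a frame. On the other hand, every sphere that meets
the convex hull of $\tau$ belongs to $\BB\cup\DD_\tau\cup\KK_\tau$. The
pairs of $\Pi_j$ in this convex hull are thus pairs of vertices at distance
$j$ in this subarrangement, and there are at most $g(|\KK_\tau|+28)$ of
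them. With \eqref{eq:decay} we obtain
\[
  \frac{|\Pi_j|}{2e}\le\sum_\tau\pi_q(\tau)\,g(|\KK_\tau|+28)
  \le2^{28}\cdot\sup_{x\ge0}\big(g(x+28)e^{-qx/2}\big)\cdot
  \sum_\tau\pi_{q/2}(\tau).
\]
The assumption on $g$ gives $g(x+28)\le(2+qx)^{O(1)}g(j+1)$, so the
supremum is $O(g(j+1))$. The last sum is the expected number of frames for
sampling probability $q/2$. By the first claim it is
$O((1+nq)^d)=O((n/(j+1))^d)$. This proves~\eqref{eq:local}.\qed

\section{Proof of Theorem~\ref{thm:two}}
\label{sec:two}

The first three lemmas of this section hold in every fixed dimension
$d\ge2$ and will be used again in Section~\ref{sec:three}. We begin with
the lower bound. Bounds of this type are well known (see~\cite{LVWW04} for
the plane), and we include a short proof.

\begin{lemma}\label{lem:lower}
For every cell $F$ and $0\le k\le(n-d)/2$ we have
$f_k(F)\ge\frac2d\binom{k+d-1}{d-1}$.
\end{lemma}

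\begin{proof}
Call the intersection of $d-1$ spheres a \emph{circle}. We first show, for
all $d\ge1$ and $n\ge k+d$, that at least $\binom{k+d-1}{d-1}$ circles
contain an edge at distance at most $k$ from~$F$. If $d=1$ or $k=0$, an
edge of $F$ will do. Otherwise let $C$ be a sphere that carries a facet
of~$F$. Induction, applied to this facet in the arrangement induced on $C$,
gives $\binom{k+d-2}{d-2}$ suitable circles in~$C$. Applied to
$\CC\setminus\{C\}$ and $k-1$, it gives $\binom{k+d-2}{d-1}$ suitable
circles not in~$C$. These numbers sum to $\binom{k+d-1}{d-1}$.

The distances from $F$ to two antipodal edges sum to $n-d+1\ge2k+1$. Each
of our circles therefore also has an edge at distance at least $k+1$. Along
the circle the distance changes between $k$ and $k+1$ at least twice, each
time at a vertex of the $k$-level. Every vertex lies on $d$ circles.
\end{proof}

For the upper bound we use vertices as south poles. Two vertices are
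\emph{independent} if no sphere contains both. Every vertex is independent
of all but $O(n^{d-1})$ vertices, so only $O(n^{2d-1})$ pairs fail to be
independent. Let
\[
  P=\{\pm p_1,\ldots,\pm p_n\}
  \qquad\text{and}\qquad
  P_u=\{p\in P:\langle p,u\rangle>0\}\quad\text{for }u\in V.
\]
A \emph{simplex} is a set of $d$ points of $P$, no two of them antipodal.
We identify it with the spherical simplex it spans. A great-circle
\emph{pierces} a simplex if it meets its relative interior and does not lie
in its linear span. For independent vertices $u$ and $v$, let $\sigma(u,v)$
be the simplex formed by the $d$ points of $P_u$ that are orthogonal
to~$v$. Note that $\sigma(u,v)$ determines $v$ up to sign.

\begin{lemma}\label{lem:lovasz}
Fix a vertex $u$, an integer $j$, and a great-circle~$\gamma$. There are
$O(n^{d-1})$ vertices $v$ independent of $u$ such that $\dist(u,v)=j$ and
$\gamma$ pierces $\sigma(u,v)$.
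\end{lemma}

\begin{proof}
Project $P_u$ centrally to the tangent hyperplane at~$u$. This gives a
point set in general position in $\RR^d$, and if $\gamma$ pierces any of
the simplices, it becomes a line. The distance $\dist(u,v)$ is the number
of $p\in P_u$ with $\langle p,v\rangle<0$. So distinct vertices $v$ at
distance $j$ yield distinct $j$-facets, and Lov\'asz' lemma applies.
\end{proof}

The next lemma will bound imbalances. Fix a vertex $u$ and a set
$\rho\subseteq P_u$ of $d-1$ points, and let $\Gamma$ be the circle of
$\CC$ orthogonal to~$\rho$. Let $V(u,\rho)$ be the set of vertices $v$
independent of $u$ with $\rho\subset\sigma(u,v)$. It consists of all but
$2d$ of the vertices on~$\Gamma$. For $v\in V(u,\rho)$, let $b_v$ be the
point of $\sigma(u,v)$ outside~$\rho$.

\begin{lemma}\label{lem:balance}
Let $\phi\colon V\to[0,1]$ and $\psi\colon\{0,1,\ldots\}\to\RR$, and put
$\Psi(t)=\sum_{0\le i<t}\psi(i)$. If $z\in\Gamma$ is not a vertex, then
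\[
  \Big|\sum_{v\in V(u,\rho)}\sgn\langle b_v,z\rangle\,\phi(v)\,
  \psi(\dist(u,v))\Big|
  \le4\max|\Psi|+\sum_{e=vv'}|\phi(v)-\phi(v')|\cdot|\Psi(\dist(u,e))|,
\]
where the last sum runs over the edges of $\CC$ on~$\Gamma$.
\end{lemma}

\begin{proof}
Move a point $x$ from $z$ to $-z$ along one half of~$\Gamma$. Suppose that
it passes $v\in V(u,\rho)$ with $\dist(u,v)=j$. Then $\dist(u,x)$ changes
from $j$ to $j+1$ if $\langle b_v,z\rangle>0$, and from $j+1$ to $j$
otherwise. So $\Psi(\dist(u,x))$ changes by
$\sgn\langle b_v,z\rangle\,\psi(j)$. At the other vertices $x$ crosses a
sphere through $u$, and nothing changes. Let $v_1,\ldots,v_r$ be all
vertices on the way, and let $\Psi_0,\ldots,\Psi_r$ be the successive
values of $\Psi(\dist(u,x))$ on the edges. This half of $\Gamma$
contributes
\[
  \sum_{i=1}^r\phi(v_i)(\Psi_i-\Psi_{i-1})
  =\phi(v_r)\Psi_r-\phi(v_1)\Psi_0
   +\sum_{i=1}^{r-1}(\phi(v_i)-\phi(v_{i+1}))\Psi_i
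\]
to the sum on the left. Adding the two halves gives the bound.
\end{proof}

From now on let $d=2$, so that simplices are arcs. Fix $j$, and let $G_j$
be the graph on $V$ whose edges are the independent pairs at distance~$j$.

\begin{lemma}\label{lem:degenerate}
Every induced subgraph of $G_j$ with $m\ge1$ vertices has minimum degree
$O(n^2/\sqrt m)$.
\end{lemma}

\begin{proof}
Let $U$ be the vertex set of the subgraph and $D$ its minimum degree. If
$m\le16n$, then $D\le m\le(16n)^{3/2}/\sqrt m$. So assume $m>16n$.

Let the weight $w(e)$ of an arc $e$ be the number of ordered pairs $(u,v)$
of adjacent vertices in $U$ with $\sigma(u,v)=e$. Let $w^*(e)\ge w(e)$ be
defined in the same way, except that $v$ ranges over \emph{all} neighbors
of $u\in U$ in~$G_j$. Thus $w^*$ is a superposition of $m$ complete levels.
We apply Lemma~\ref{lem:sweep}(a) to $Q=P$ and~$w^*$.
Lemma~\ref{lem:lovasz} gives $W=O(nm)$. Now use Lemma~\ref{lem:balance}
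with $\phi\equiv1$ and with $\psi$ the indicator function of~$\{j\}$. It
shows that each $u\in U$ contributes at most $4$ to the imbalance at a
point of $P_u$, and $u$ contributes nothing at the other points. Hence
$B\le4nm$, and
\begin{equation}\label{eq:upper}
  \sum_{e,e'\text{ cross}}w(e)w(e')\le
  \sum_{e,e'\text{ cross}}w^*(e)w^*(e')=O(n^2m^2).
\end{equation}

On the other hand, every $v\in U$ has at least $D$ neighbors $u\in U$, and
there are only four candidates for the arc $\sigma(u,v)$. One of them has
weight $w(e)\ge D/4$. An arc is a candidate for only two vertices, so at
least $m/2>4\cdot2n$ arcs have weight at least $D/4$. They form a simple
graph on $2n$ points, and the crossing lemma yields
\begin{equation}\label{eq:lowercross}
  \sum_{e,e'\text{ cross}}w(e)w(e')\ge
  \frac{D^2}{16}\cdot\frac{(m/2)^3}{64(2n)^2}.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lowercross} gives $D^2=O(n^4/m)$.
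\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, repeatedly
delete a vertex of minimum degree from~$G_j$. By
Lemma~\ref{lem:degenerate}, the number of edges of $G_j$ is at most
\[
  \sum_{m=1}^{n(n-1)}O(n^2/\sqrt m)=O(n^3).
\]
Only $O(n^3)$ pairs are not independent. So for every $j$ there are
$O(n^3)$ pairs of vertices at distance~$j$. Lemma~\ref{lem:local}, with $g$
a constant multiple of $x^3$, gives $A_k(\CC)=O(k+1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}
\label{sec:three}

Let $d=3$, so that simplices are triangles. Let $N_j$ be the number of
ordered independent pairs at distance $j$, and put
\[
  M=\max\{n^5,\ \max\nolimits_jN_j\}.
\]
Our aim is to show $M=O(n^5\log^5n)$. Instead of estimating a single $N_j$,
we compare the sums of the $N_j$ over two adjacent intervals. The
cancellation in this difference allows us to cut off the vertices that lie
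in many levels, at little cost in imbalance.

Fix integers $s\ge0$ and $\delta,L\ge1$, and let
$I=\{s,\ldots,s+2\delta-1\}$. Let $\psi$ be $1$ on the first half of $I$,
$-1$ on the second half, and $0$ elsewhere. For a set $J$ of integers, let
$\deg_J(u)$ be the number of vertices $v$ independent of $u$ with
$\dist(u,v)\in J$. Note that $\sum_u\deg_J(u)\le|J|\cdot M$. For
$\alpha,\phi\colon V\to[0,1]$ we define
\[
  S(\alpha,\phi)=\sum_{(u,v)\text{ independent}}
  \alpha(u)\,\phi(v)\,\psi(\dist(u,v)).
\]
All constants in this section are absolute. In the next proof, the idea of
counting crossings in the projection from each point and charging them to
Lov\'asz' lemma is taken from Sharir, Smorodinsky, and Tardos~\cite{SST01}.

\begin{lemma}\label{lem:bilinear}
Suppose that $\deg_I(v)\le D$ whenever $\phi(v)>0$, and that
$|\phi(v)-\phi(v')|\le1/(L\delta)$ for every edge $vv'$ of~$\CC$. Put
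$m=\sum_u\alpha(u)$ and $T=\sum_u\alpha(u)\deg_I(u)$. Then
\[
  |S(\alpha,\phi)|=O\Big(\sqrt{mD\delta n^5}+T/\sqrt L
  +\sqrt L\,m\delta n^2\Big).
\]
\end{lemma}

\begin{proof}
Let the weight $w(\sigma)$ of a triangle $\sigma$ be the sum of those terms
of $S(\alpha,\phi)$ for which $\sigma(u,v)=\sigma$. Then
$S(\alpha,\phi)=\sum_\sigma w(\sigma)$, and
\begin{equation}\label{eq:facts}
  \sum_\sigma|w(\sigma)|\le T\le mn^3,\qquad
  |w(\sigma)|\le2D,\qquad
  \sum_{\gamma\text{ pierces }\sigma}|w(\sigma)|=O(m\delta n^2)
\end{equation}
for every great-circle~$\gamma$. The second bound holds because $\sigma$
determines $v$ up to sign. The third is Lemma~\ref{lem:lovasz}, summed over
$u$ and over $j\in I$.

For $p\in P$, project $P\setminus\{\pm p\}$ orthogonally to $p^\perp$ and
normalize. We obtain a point set on a $2$-sphere as in
Section~\ref{ssec:crossings}. Its arcs correspond to the triangles with
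corner $p$ and inherit their weights. Let $B_p$, $W_p$, and $Y_p$ be the
associated quantities from Lemma~\ref{lem:sweep}. Clearly
$\sum_pW_p\le3T$.

\smallskip
\emph{Imbalances.} We claim that
\begin{equation}\label{eq:B}
  \sum_pB_p\le10\,m\delta n^2+6T/L.
\end{equation}
In the projection from $p$, a great-circle through the image of $a$
corresponds to a hyperplane $z^\perp$ containing $\rho=\{p,a\}$. It avoids
all points other than the images of $\pm a$ exactly if $z$ is not a vertex.
A vertex $u$ contributes to the imbalance only if $\rho\subseteq P_u$, and
then it contributes at most $\alpha(u)$ times the bound of
Lemma~\ref{lem:balance}. Here $|\Psi|\le\delta$, and $\Psi(t)\neq0$ implies
$t-1,t\in I$. The endpoints of an edge at distance $t$ from $u$ are at
distance $t-1$ or~$t$. So if $\nu$ vertices of $V(u,\rho)$ have their
distance from $u$ in $I$, then at most $\nu+6$ edges give a non-zero term,
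and each term is at most $1/L$. The bound of Lemma~\ref{lem:balance} is
thus at most $4\delta+(\nu+6)/L\le10\delta+\nu/L$. For fixed $u$ there are
at most $n^2$ ordered pairs $(p,a)$ in $P_u$, and their values $\nu$ sum to
$6\deg_I(u)$. This proves~\eqref{eq:B}.

\smallskip
\emph{Pairs of arcs that meet.} We claim that
\begin{equation}\label{eq:Y}
  \sum_pY_p=O(mD\delta n^4).
\end{equation}
A triangle shares two or more corners with $O(n)$ triangles. By
\eqref{eq:facts}, the pairs of arcs with a common endpoint therefore
contribute $O(nD\cdot T)=O(mDn^4)$. Now suppose that the arcs of the
triangles $pab$ and $pa'b'$ cross in the projection from~$p$. Then the five
points belong to five different spheres, and
\[
  \lambda_1a+\lambda_2b=\lambda_3a'+\lambda_4b'+\lambda p
  \qquad\text{with }\lambda_1,\ldots,\lambda_4>0.
\]
Simplicity gives $\lambda\ne0$, and after possibly exchanging the two
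triangles we have $\lambda>0$. Then the great-circle through $a$ and $b$
pierces $pa'b'$. The crossing pair is determined by $\{a,b\}$, the pierced
triangle, and its corner~$p$. There are $O(n^2)$ choices for $\{a,b\}$, so
by \eqref{eq:facts} the crossing pairs contribute
$O(n^2\cdot m\delta n^2\cdot D)$. This proves~\eqref{eq:Y}.

\smallskip
\emph{Distributing the triangles to their corners.} Choose a
$2$-dimensional subspace $\Lambda\subset\RR^4$ such that the images
$\bar p_1,\ldots,\bar p_n$ in $\RR^4/\Lambda$ are pairwise linearly
independent. In the projection from $p$, the hyperplane $\Lambda+\RR p$
becomes a great-circle avoiding all points. Let $R_p$ be the total weight
of the arcs it pierces. The corners of a triangle $pab$ satisfy a relation
$\lambda_p\bar p+\lambda_a\bar a+\lambda_b\bar b=0$ with non-zero
coefficients, and the triangle is counted in $R_p$ if and only if
$\lambda_a\lambda_b>0$. It is thus counted at exactly one corner, unless
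all three coefficients have the same sign. In that case it is counted three
times, and the great-circle $\Lambda\cap\SS^3$ pierces it. By
\eqref{eq:facts},
\[
  |S(\alpha,\phi)|\le\sum_p|R_p|+O(m\delta n^2).
\]
Lemma~\ref{lem:sweep}(b), the Cauchy--Schwarz inequality, \eqref{eq:B}, and
\eqref{eq:Y} give
\begin{align*}
  \sum_p|R_p|
  &\le\Big(8n\sum_pY_p\Big)^{1/2}
     +\Big(8\sum_pW_p\cdot\sum_pB_p\Big)^{1/2}\\
  &=O\Big(\sqrt{mD\delta n^5}+T/\sqrt L+\sqrt{Tm\delta n^2}\Big).
\end{align*}
Since $\sqrt{Tm\delta n^2}\le T/\sqrt L+\sqrt L\,m\delta n^2$, the lemma
follows.
\end{proof}

We now use the symmetry of the distance. Roughly speaking, in each pair the
vertex of larger degree plays the role of the south pole. Put
$h=\lceil\log_2n\rceil$.

\begin{lemma}\label{lem:difference}
There is an absolute constant $c_0\ge1$ such that
\[
  \frac1\delta\,\Big|\sum_j\psi(j)N_j\Big|
  \le c_0\Big(\sqrt{hLMn^5}+M/\sqrt L\Big).
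\]
\end{lemma}

\begin{proof}
For $0\le i\le3h$ let $H_i=\{v\in V:\deg_I(v)>2^i\}$. Let $\ell_i(v)$ be
the smallest number of edges on a path from $v$ to $H_i$ in the graph of
the arrangement, with $\ell_i(v)=\infty$ if $H_i$ is empty. Define
\[
  \phi_i(v)=\min\{1,\ \ell_i(v)/(L\delta)\}
  \qquad\text{and}\qquad\phi_{-1}\equiv0.
\]
Since $|V|\le2^{3h}$, we have
$0\equiv\phi_{-1}\le\phi_0\le\dots\le\phi_{3h}\equiv1$. Put
$\alpha_i=\phi_i-\phi_{i-1}$ and $\bar\phi_i=(\phi_i+\phi_{i-1})/2$. Then
$\sum_i\alpha_i\equiv1$, and for all $u,v\in V$,
\[
  1=\sum_{i=0}^{3h}\big(\phi_i(u)\phi_i(v)-\phi_{i-1}(u)\phi_{i-1}(v)\big)
   =\sum_{i=0}^{3h}\big(\alpha_i(u)\bar\phi_i(v)+\bar\phi_i(u)\alpha_i(v)\big).
\]
Both independence and distance are symmetric, so
\[
  \sum_j\psi(j)N_j=2\sum_{i=0}^{3h}S(\alpha_i,\bar\phi_i).
\]
The function $\bar\phi_i$ vanishes on $H_i$ and changes by at most
$1/(L\delta)$ along an edge. Hence Lemma~\ref{lem:bilinear} applies with
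$D=2^i$. The corresponding quantities $m_i$ and $T_i$ satisfy
$\sum_im_i\le n^3$ and $\sum_iT_i\le2\delta M$.

It remains to bound $\sum_i2^im_i$. Let $J$ be the interval $I$ extended by
$L\delta$ on both sides, so that $|J|\le4L\delta$. Suppose that $i\ge1$ and
$\alpha_i(u)>0$. Then $\phi_{i-1}(u)<1$, so a path of fewer than $L\delta$
edges joins $u$ to some $y\in H_{i-1}$. The distances from any vertex to
the two endpoints of an edge differ by at most~$1$. Thus every vertex
counted in $\deg_I(y)$ has its distance from $u$ in $J$, and all but
$O(n^2)$ of these vertices are independent of~$u$. This shows
$2^i\le2\deg_J(u)+O(n^2)$, which also holds for $i=0$. Therefore
\[
  \sum_i2^im_i=\sum_u\sum_i2^i\alpha_i(u)
  \le\sum_u\big(2\deg_J(u)+O(n^2)\big)=O(L\delta M).
\]
By Lemma~\ref{lem:bilinear} and the Cauchy--Schwarz inequality,
\[
  \sum_i|S(\alpha_i,\bar\phi_i)|
  =O\Big(\sqrt{h\cdot L\delta M\cdot\delta n^5}+\delta M/\sqrt L
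   +\sqrt L\,\delta n^5\Big).
\]
The first term dominates the third because $M\ge n^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The lower bound is Lemma~\ref{lem:lower}. The average of the $N_j$ over
$\{0,\ldots,2^h-1\}$ is at most $|V|^2/n\le n^5$, and $N_j=0$ outside this
interval. Any single index is reached from this interval by $h$ halving
steps. By Lemma~\ref{lem:difference}, each step changes the average by at
most $c_0(\sqrt{hLMn^5}+M/\sqrt L)$. Hence
\[
  M\le n^5+c_0h\Big(\sqrt{hLMn^5}+M/\sqrt L\Big).
\]
For $L=\lceil(2c_0h)^2\rceil$ this gives
$M/2\le n^5+O\big(\sqrt{h^5Mn^5}\big)$, and so $M=O(n^5h^5)$. Only $O(n^5)$
pairs are not independent. We can therefore apply Lemma~\ref{lem:local}
with $g$ a constant multiple of $x^5\log^5(x+1)$, which gives the upper
bound.
\end{proof}

\section{Proof of Corollary~\ref{cor:ordertypes}}
\label{sec:ordertypes}

Represent a planar point set in general position by vectors
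$p_1,\ldots,p_n$ in an open hemisphere of $\SS^2$, and let $\CC$ be the
arrangement with these normals. For a cell $F$, let $P_F$ be the set of
points of $P=\{\pm p_1,\ldots,\pm p_n\}$ that have positive inner product
with the points of~$F$. It again represents a planar point set. In the
plane the number of $k$-sets equals the number of $(k-1)$-facets, so $P_F$
has $f_{k-1}(F)$ $k$-sets. The lower bound thus follows from
Lemma~\ref{lem:lower}.

For the upper bound we use the partition of Goaoc and Welzl~\cite{GW23}:
the order types of the sets $P_F$ form one class, and the class does not
depend on the member or the realization we start from. It suffices to bound
the average in each class.

In the labeled case, the group $\{\pm1\}^n$ acts on the orientation maps of
labeled vector configurations by changing the signs of the vectors. Every
element of an orbit arises from the same number of sign vectors. The sign
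vectors that yield planar point sets are exactly those of the cells. So the
average over a class equals $A_{k-1}(\CC)$, which is $O(k)$.

In the unlabeled case, let $G$ be the group of orientation preserving
permutations of~$P$. By the classification of these groups in~\cite{GW23},
$|G|\le\max\{2n,60\}$. The group permutes the sets $P_F$, and hence the
cells. An orientation preserving bijection $P_F\to P_{F'}$ extends
antipodally to an element of~$G$. Thus the order types in the class
correspond to the orbits of cells.

An element of $G$ other than the identity fixes at most two cells. Indeed,
if it fixes $F$, then it shifts the convex hull vertices of $P_F$
cyclically. The shift is non-trivial, since a symmetry fixing a hull vertex
preserves the radial order around it and so fixes all points. For a cell
$F'\ne\pm F$, the set $P_F\cap P_{F'}$ is a non-empty proper subset of
$P_F$ cut off by a line. It meets the cycle of hull vertices in a non-empty
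proper interval, which a non-trivial shift cannot preserve.

The stabilizers $G_F$ therefore satisfy $\sum_F(|G_F|-1)\le2|G|$. By
Theorem~\ref{thm:two} and Dey's bound, the average over the orbits is
\[
  \frac{\sum_F|G_F|\,f_{k-1}(F)}{\sum_F|G_F|}
  \le A_{k-1}(\CC)+\frac{2|G|\cdot O(nk^{1/3})}{n(n-1)+2}=O(k).
\]
This proves the corollary.\qed

\section{Discussion}

Theorem~\ref{thm:two} settles the order of magnitude on~$\SS^2$. We have
not optimized the constant, and for small $k$ the explicit bound of Chiu et
al.\ is numerically better than what our proof gives. They also point out
that their argument extends to great-pseudocircles, which we have not
treated.

In view of Lemma~\ref{lem:lower} and of the random model in~\cite{CFS20},
one would like to know the following.

\begin{question}\label{q:general}
Is $A_k(\CC)=O((k+1)^{d-1})$ for every fixed $d\ge3$ and every simple
arrangement $\CC$ on $\SS^d$?
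\end{question}

For $d=3$, Theorem~\ref{thm:three} misses this by a factor of
$\log^5(k+2)$, which we were unable to remove. For $d\ge4$ we have no
comparable result. The next proposition shows that such a result would also
have consequences for the worst case.

\begin{proposition}\label{prop:barrier}
Let $d\ge2$ be fixed. If a simple arrangement of $n$ spheres on $\SS^d$ has
a level with $f$ vertices, then there are a simple arrangement $\CC'$ of
$2n$ spheres and an index $j$ with $A_j(\CC')=\Omega(f^2/n^d)$.
\end{proposition}

\begin{proof}
Let $f=f_k(F)$ and let $s$ be an interior point of~$F$. Choose a unit
vector $z\perp s$ that is orthogonal to no vertex. After possibly replacing
$z$ by $-z$, a set $U$ of at least $f/2$ vertices of the $k$-level has
positive inner product with~$z$. Stretch $\RR^{d+1}$ in direction $z$ by a
factor tending to infinity. On $\SS^d$, the vertices of $U$ converge
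to~$z$. The normals converge to the directions of their projections to
$z^\perp$, which are not orthogonal to~$s$. So a fixed neighborhood of $s$
stays inside~$F$.

Fix a large factor, add the mirror image of the arrangement under the
reflection that exchanges $s$ and $z$, and perturb slightly to obtain a
simple arrangement~$\CC'$. A vertex $u\in U$ and a vertex $u'$ in the
mirror image of $U$ are separated by exactly $k$ spheres of each copy.
Project the open hemisphere around $z$ to $\RR^d$ and choose a generic
affine height function. For $u\in U$, let $F_u$ be the cell whose part in
this hemisphere has $u$ as its lowest point. These cells are distinct, and
$2k\le\dist(F_u,u')\le2k+d$. So for some $j$, at least $f^2/(4d+4)$ pairs
of a cell and a vertex are at distance $j$, while $\CC'$ has $O(n^d)$
cells.
\end{proof}

A positive answer to Question~\ref{q:general}, even up to a factor
$n^{o(1)}$, would thus bound every single level on $\SS^d$ by
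$n^{d-1/2+o(1)}$. For $d=3$ this is the exponent obtained in~\cite{SST01}.
We are not aware of such a bound for any $d\ge4$. For $d=4$, the best bound
we know is Sharir's $O(n^{4-1/18})$~\cite{Sha11}.

\end{document}
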